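# A short proof of the Lobb–Zentner theorem on spectral sequences from Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobb and Zentner proved that, for three-strand pretzel knots, the higher differentials of the Kronheimer–Mrowka and Ozsváth–Szabó spectral sequences strictly lower the δ-grading. We prove both statements at once by counting the spanning trees of one alternating diagram. The proof uses no cobordism maps, no induction on the pretzel parameters and no prior calculation of Khovanov homology. With one extra local move, it shows that for every knot both spectral sequences come from a δ-lowering differential on Khovanov homology.

## 1. Introduction

Let $Khr$ be reduced Khovanov homology, with homological grading $i$, quantum grading $j$, and $\delta=j/2-i$. We treat two settings together. Each has a field, a Floer homology $F$, and a filtration degree $\varphi=ai+bj$. A bar denotes the mirror image.

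- **(KM)** The field is $\mathbb Q$, $F(L)=I^\natural(\bar L)$ is reduced singular instanton homology, and $a,b\ge1$ are any integers.
- **(OS)** The field is $\mathbb Z/2$, $F(L)=\widehat{HF}(\Sigma(\bar L))$ is the Heegaard Floer homology of the branched double cover, and $(a,b)=(1,0)$.

In each setting there is a spectral sequence $(E_n,d_n)$ with $E_{a+1}=Khr(L)$ that converges to $F(L)$. The $d_n$ with $n\ge a+1$ are its *higher differentials*.

**Theorem 1.** *Let $K=P(-p,q,r)$ be a pretzel knot with $p\ge2$ and $q,r\ge1$. In both settings, $\delta$ descends to a grading on every page $E_n$ with $n\ge a+1$, and every higher differential is homogeneous of $\delta$-degree $-1$.*

The case $2\le p<\min\{q,r\}$ is the main theorem of Lobb and Zentner [LZ, §4.2].

### Previous proofs

The proof in [LZ] first obtains morphisms of spectral sequences from 1-handle cobordisms. It then runs one induction upwards in $p$ and another downwards, and treats even $q$ with two more skein triangles. It also uses a lemma on the links $T(2,2n)$ and the Khovanov homology calculations of Manion [M] and Qazaqzeh [Q]. I know of no other proof in the setting (KM).

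In the setting (OS), a shorter route can be assembled from the literature. Greene observed that the conclusion holds for almost alternating links; see Baldwin [B, Lemma 9.1]. Kim and Lee [KiL, Theorem 2.1] showed that $P(-p,q,r)$ has an almost alternating diagram. Greene's argument splits the cube of resolutions at the non-alternating crossing, and appeals to the known Khovanov and Heegaard Floer homology of the two resulting alternating links.

### What is new

We keep Greene's idea of splitting the cube. We replace the theorems on alternating links by a single count (Lemma 4). The count shows simultaneously that the pieces are thin, how their gradings compare, and that their spectral sequences collapse. Its only numerical input from Floer theory is the bound $\dim F\ge\det$ for one knot. It therefore works without change in both settings and for all $(a,b)$. No result proved in [LZ], and neither of the two results in the preceding paragraph, is used.

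The count also allows any number of non-alternating crossings. This gives the following theorem, which to my knowledge is new in both settings.

**Theorem 2.** *Let $K$ be any knot. In both settings there is a differential $\partial$ on the bigraded vector space $Khr(K)$ such that:*

1. *every component of $\partial$ raises $\varphi$ by more than $a$ and strictly lowers $\delta$;*
2. *from page $a+1$ on, the spectral sequence of $K$ is that of $(Khr(K),\partial)$ filtered by $\varphi$.*

*In particular, the conclusion of Theorem 1 holds whenever $Khr(K)$ is supported in two adjacent $\delta$-gradings.*

Lobb and Zentner conjectured that the higher differentials in (KM) strictly lower $\delta$ for all knots. Theorem 2 proves this for all knots of Khovanov width at most two, and proves a chain-level version in general. It does not settle the conjecture page by page for wider knots.

Theorem 1 is proved in §3 and Theorem 2 in §4.

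## 2. The spectral sequences

Let $D$ be a diagram with a base point. A *state* $v$ chooses the 0- or 1-resolution at each crossing, and its *weight* $|v|$ is the number of 1s. The reduced Khovanov complex $(C(D),d_{Kh})$ has a basis consisting of states with a label $+$ or $-$ on each unmarked circle. Up to an overall shift, which we ignore,

$$\delta=\tfrac12\bigl(\#\{+\}-\#\{-\}-|v|\bigr).$$

So a state with one circle gives one generator, in degree $\delta=-|v|/2$.

Let $X$ be a set of crossings and $u\in\{0,1\}^X$. Write $D_u$ for the diagram obtained by resolving $X$ according to $u$. The *face* $C_u\subset C(D)$ is spanned by the generators whose state extends $u$. It inherits its gradings from $C(D)$. An *arrow* $x\to y$ of a differential is a nonzero matrix entry between basis elements.

We use four standard facts.

- **(F1)** The spectral sequence comes from a differential $d$ on $C(D)$, filtered by $\varphi$. Every arrow of $d$ goes from a state $v$ to a state $v'\ge v$ (coordinatewise). Every arrow of $d-d_{Kh}$ raises $\varphi$ by more than $a$.
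- **(F2)** The arrows inside a face form a complex $(C_u,d)$ with homology $F(D_u)$. For $X=\emptyset$ this says $H(C(D),d)=F(D)$.
- **(F3)** For every knot $K$, $\dim F(K)\ge\det K$.
- **(F4)** From page $a+1$ on, the spectral sequence is independent of the diagram and the auxiliary choices, up to an isomorphism that preserves the bigrading of $E_{a+1}$.

Facts (F1) and (F2) describe the construction: a face is, up to sign, the cube complex of the partially resolved link. Fact (F4) serves only to let us choose the diagram.

*Sources for (KM).* Fact (F1) is [KM2, Theorem 1.1 and §3], and (F2) is [KM1, Theorem 6.8]. Fact (F3) follows from [KM1, Proposition 1.4] and [KM3]. Fact (F4) is [KM2, Theorem 1.2]: the equivalences there decrease neither $i$ nor $j$, so their $\varphi$-preserving parts preserve both. The paper [KM2] is written for the unreduced theory and remarks on the reduced one in its introduction. We use the reduced form, as does the statement of the theorem in [LZ].

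*Sources for (OS).* Facts (F1) and (F2) are [OS1, Theorem 4.1 and §6], once the arrows inside each vertex of the cube have been cancelled as in [B, §4]. This cancellation preserves the order on states and the homology of each face. Fact (F3) is the Euler characteristic formula [OS2, Proposition 5.1]. Invariance is due to Baldwin [B]; the form (F4) is contained in [BHL, Theorem 1.4].

## 3. Proof of Theorem 1

### 3.1. The count

The first lemma is the spanning tree bound of Wehrli [W] and Champanerkar–Kofman [CK]. We include its short proof.

**Lemma 3.** *If $D_u$ is connected, the dimension of $H(C_u,d_{Kh})$ in $\delta$-degree $s$ is at most the number of one-circle states $v$ that extend $u$ and have $-|v|/2=s$.*

*Proof.* Induct on the number of crossings of $D_u$. The case of no crossings is clear. If both resolutions of some crossing are connected, use the long exact sequence of the two smaller faces.

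Otherwise every crossing is nugatory. One that is innermost, as seen from the base point, is a kink whose loop misses the base point. Its two resolutions give complexes $A$ and $A\otimes\langle+,-\rangle$. Here $A$ belongs to the connected resolution, which contains all the one-circle states.

If $A$ is the 0-resolution, the edge map is injective with cokernel $A\otimes\langle+\rangle$. If $A$ is the 1-resolution, the edge map is surjective with kernel isomorphic to $A\otimes\langle-\rangle$. In both cases the extra label and the change of weight cancel in $\delta$. So $H(C_u,d_{Kh})\cong H(A)$ as $\delta$-graded spaces, and induction applies. ∎

We also recall a classical fact: *a connected alternating diagram $D'$ has exactly $\det D'$ one-circle states, all of the same weight.* Indeed, checkerboard-colour the regions so that every 1-resolution joins black regions. A state has one circle exactly when its 1-resolved crossings form a spanning tree of the black graph. All spanning trees have the same number of edges. By the matrix-tree theorem, the number of trees is the absolute value of the determinant of the Goeritz matrix.

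Call a set $X$ of crossings of a knot diagram $D$ *good* if

- changing the crossings in $X$ gives an alternating diagram $D'$, and
- $D_u$ is connected for every $u\in\{0,1\}^X$.

Such diagrams are called *dealternator connected* in [A].

**Lemma 4.** *If $X$ is good, there is a constant $t$ such that, for every $u\in\{0,1\}^X$:*

1. *$H(C_u,d_{Kh})$ lies in $\delta$-degree $t-|u|$;*
2. *$\dim H(C_u,d)=\dim H(C_u,d_{Kh})$.*

*Proof.* The diagrams $D$ and $D'$ have the same resolutions, with the names 0 and 1 exchanged on $X$. Let $w$ be the weight of the one-circle states of $D'$. A one-circle state of $D$ that extends $u$ then has weight $w-(|X|-|u|)+|u|$. Lemma 3 gives (1), with $t=(|X|-w)/2$.

For (2), consider

$$
\det D'\le\dim F(D')\le\sum_u\dim F(D_u)\le\sum_u\dim H(C_u,d_{Kh})\le\det D'. \tag{$*$}
$$

The first inequality is (F3), since $D'$ is also a knot diagram. The second is (F2), applied to the complex of $D'$ filtered by its faces. The third holds term by term, because $F(D_u)=H(C_u,d)$ and $H(C_u,d_{Kh})$ is a page of the spectral sequence of $(C_u,d)$. The fourth is Lemma 3 together with the count of one-circle states.

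The two ends of $(*)$ agree. Hence every term of the third inequality is an equality. ∎

### 3.2. Cancellation

We recall the standard cancellation lemma (compare [B, §4]). Call an arrow *leading* if it raises $\varphi$ by exactly $a$. In $(C(D),d)$, every arrow raises $\varphi$ by at least $a$, and the leading arrows have bidegree $(1,0)$. They form a differential whose homology is $E_{a+1}$.

To *cancel* a leading arrow $x\to y$, divide by the acyclic subcomplex $\langle x,dx\rangle$. This removes $x$ and $y$ from the basis. For each zigzag

$$z\xrightarrow{\ \mu\ }y\xleftarrow{\ \lambda\ }x\xrightarrow{\ \nu\ }z',$$

it subtracts $\mu\nu/\lambda$ from the entry $z\to z'$.

A zigzag raises $\varphi$ by at least $a$, with equality only if all three arrows are leading. So the new complex has the same form as the old one. The quotient map is filtered. Its $\varphi$-preserving part is the same cancellation for the leading differential, which is a bigraded quasi-isomorphism. Thus cancellation changes neither the spectral sequence from page $a+1$ on nor the bigrading of $E_{a+1}$.

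**Proposition 5.** *If $X$ is good, then $(C(D),d)$ can be cancelled to a complex in which the face $u$ lies in $\delta$-degree $t-|u|$ and every arrow strictly increases $|u|$.*

*Proof.* Cancel leading arrows that lie inside faces until none is left. In each zigzag, $x$ and $y$ lie in the same face, so arrows still never decrease $u$. For the same reason, a cancellation in one face creates no arrows inside any other face. So each face keeps its homology, both for the leading differential and for the full differential.

At the end, the face $u$ has no leading arrows, so it is isomorphic to $H(C_u,d_{Kh})$ as a bigraded space. By Lemma 4(1) it lies in degree $t-|u|$. By Lemma 4(2) it has the same dimension as its homology, so it contains no arrows at all. ∎

### 3.3. The pretzel diagram

We use Conway's notation for tangles. The two crossings are $[1]$ and $[-1]$. We write $+$ for horizontal sum, $*$ for vertical stacking, and $N$ for numerator closure. The tangles $[n]$ and $[1/n]$ are horizontal and vertical twists. Thus

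$$P(-p,q,r)=N([-1/p]+[1/q]+[1/r]).$$

Adding $[\pm1]$ to a rational tangle adds $\pm1$ to its fraction, and stacking with $[\pm1]$ adds $\pm1$ to the reciprocal of its fraction. By Conway's theorem, rational tangles with equal fractions are isotopic with their ends fixed [KaL].

Any diagram built from copies of $[1]$ by $+$ and $*$ is connected and alternating, and has the same over/under pattern at its four ends as $[1]$. This is because each gluing joins an over-end to an under-end.

*Proof of Theorem 1.* The tangle $[p-1]*[1]$ has fraction $(p-1)/p$, and $-1/p=-1+(p-1)/p$. So $K$ has the diagram

$$D=N([-1]+T),\qquad T=([p-1]*[1])+[1/q]+[1/r].$$

Let $X$ consist of the crossing $[-1]$. Changing it gives the alternating diagram $N([1]+T)$. Its two resolutions are the two closures of the connected diagram $T$. So $X$ is good.

By Proposition 5, the spectral sequence comes from a complex with two faces, in $\delta$-degrees $t$ and $t-1$, in which every arrow goes from the first face to the second. Its differential is therefore homogeneous of $\delta$-degree $-1$, and its filtration is by $\delta$-graded subspaces. Hence every page is $\delta$-graded and every $d_n$ has degree $-1$. By (F4), the same holds from page $a+1$ on for every diagram of $K$. ∎

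## 4. Arbitrary knots

**Lemma 6.** *Every knot has a diagram with a good set of crossings.*

*Proof.* Take any diagram, and a set of crossings whose change makes it alternating. View each of these crossings as the tangle $[-1]$, and replace it by

$$G=([-1]+[1/2])*[1].$$

The fraction of $G$ is $1/(-2+1)=-1$, so the knot is unchanged. Let $X$ consist of the crossing $[-1]$ in each copy of $G$.

Changing this crossing turns $G$ into a diagram built from copies of $[1]$, which has the end pattern of $[1]$. So changing all of $X$ makes the whole diagram alternating.

Both resolutions of this crossing leave $G$ connected. The horizontal one gives $[1/2]*[1]$. The vertical one separates an arc from $[1/2]$, but the arc and $[1/2]$ are both attached to the bottom crossing $[1]$. So every $D_u$ is connected. ∎

*Proof of Theorem 2.* By Lemma 6, Proposition 5 and (F4), the spectral sequence comes from a complex in which every arrow lowers $\delta$ by at least 1. Cancel the remaining leading arrows. A leading arrow lowers $\delta$ by exactly 1, so each zigzag changes $\delta$ by at most $-1+1-1=-1$. Every arrow therefore still lowers $\delta$.

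When no leading arrow remains, the underlying bigraded space is $E_{a+1}=Khr(K)$, and the differential is the required $\partial$. If $Khr(K)$ lies in two adjacent $\delta$-gradings, then $\partial$ is homogeneous of degree $-1$, and we conclude as in Theorem 1. ∎

### Remarks

**More strands.** The conclusion of Theorem 1 holds for all Montesinos knots, and so for pretzel knots with any number of strands. These knots are alternating or almost alternating [AK, Proposition 6.5]. In an almost alternating diagram the one-circle states have weights $w\pm1$. By Lemma 3, $Khr$ then lies in two adjacent $\delta$-gradings, and Theorem 2 applies.

**Wider knots.** For every knot, the first nonzero higher differential strictly lowers $\delta$, since it is the part of $\partial$ that raises $\varphi$ least. If $\partial$ has components of different $\delta$-degrees, the later pages need not inherit a $\delta$-grading. We make no claim about the individual later differentials in that case.

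**Links.** Like [LZ], we have stated the theorems for knots. They also hold for based links, starting from a connected diagram, because (F3) extends to every connected alternating diagram $D'$. To see this, induct on the number of components. Double a crossing between two different components into an alternating twist of two crossings. The new diagram has one component fewer. The resolutions of one of the two crossings are $D'$ and another connected diagram. The count $(*)$ for these two resolutions is again a chain of equalities, which gives $\dim F(D')=\det D'$.
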